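\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{eucal}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\lw}{{\textstyle\bigwedge}}
\newcommand{\umu}{\underline{\smash{\mu}}}
\newcommand{\defn}[1]{\emph{#1}}
\renewcommand{\phi}{\varphi}
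\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title[Invariant rings of linearly oligomorphic groups]{The invariant rings of arbitrary \\ linearly oligomorphic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Danelon and Snowden proved the fundamental theorems of invariant theory for the automorphism groups of universal homogeneous tensor spaces in characteristic~0. We determine exactly which invariant rings occur for arbitrary linearly oligomorphic groups. We also compute the invariants of every weakly homogeneous tensor space, and those of the universal homogeneous spaces in every characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

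Let $V$ be a vector space over a field $k$, and let $G \subset \GL(V)$. Classical invariant theory asks for the ring $\cP(V^m)^G$ of invariant polynomial functions of $m$ vectors. For the orthogonal group in characteristic~0, the two fundamental theorems give the answer: the inner products generate the ring, and they satisfy no relations once $\dim V \ge m$.

Suppose that $V$ has countably infinite dimension. Following Harman and Snowden \cite{HS1}, we call $G$ \defn{linearly oligomorphic} if for every $m$ there is a finite dimensional subspace $E \subset V$ with $V^m=G \cdot E^m$. The first examples were the automorphism groups of the universal homogeneous tensor spaces. For these groups, with $k$ algebraically closed of characteristic~0, Danelon and Snowden showed that the invariant ring is freely generated by the contractions of the defining tensors \cite[Theorem~5.2]{DS}. They ask about other linearly oligomorphic groups \cite[Remark~5.5]{DS}, and point to those coming from weakly homogeneous spaces \cite{HS2} and from biquadratic spaces of length two \cite{biquad}. This paper treats all linearly oligomorphic groups, and carries out the calculation for both of these families.

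We need a little terminology. In characteristic~0, a \defn{signature} is a direct sum $F$ of Schur functors of positive degree, possibly infinite, such that each $F(k^m)$ is finite dimensional. An \defn{$F$-structure} on $V$ is a linear map $\omega \colon F(V) \to k$. It is \defn{universal} if every finite dimensional $F$-structure is a restriction of it. Contracting $\omega$ with $m$ vectors gives a ring homomorphism $\Sym(F(k^m)) \to \cP(V^m)$. Let $R_F$ be the algebra-valued functor $U \mapsto \Sym(F(U))$. Our main result is the following.

\begin{theorem} \label{thm:A}
Let $k$ be algebraically closed of characteristic~$0$, and let $G \subset \GL(V)$ be any linearly oligomorphic group. There are a signature $F$, a universal $F$-structure $\omega$ on $V$, and a subgroup $\Gamma \subset \Aut(R_F)$ such that $\omega$ induces an isomorphism
\begin{displaymath}
\Sym(F(k^m))^{\Gamma} \cong \cP(V^m)^G
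\end{displaymath}
for every $m$. Conversely, every pair $(F, \Gamma)$ arises from a linearly oligomorphic group.
\end{theorem}

The groups of \cite{DS} have $\Gamma=1$. In general $\omega$ is not $G$-invariant. The left side above is the invariant ring of a linear algebraic group (the closure of the image of $\Gamma$) on a polynomial ring in finitely many variables. By the converse and Nagata's counterexample, $\cP(V)^G$ need not be finitely generated, even if $V$ is irreducible. For each fixed $m$, we prove a version of the theorem in every characteristic (Theorem~\ref{thm:anychar}).

For weakly homogeneous spaces we identify $F$ and $\Gamma$. Put $\cP(V^{\infty})=\bigcup_m \cP(V^m)$.

\begin{theorem} \label{thm:B}
Let $k$ be algebraically closed of characteristic~$0$. Let $(V, \omega)$ be a weakly homogeneous tensor space with automorphism group $G$, and let $A \subset \cP(V^{\infty})$ be the ring generated by the contractions of $\omega$.
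\begin{enumerate}[(a)]
\item We have $\cP(V^{\infty})^G=\cP(V^{\infty}) \cap \Frac(A)$.
\item Let $\bA^{\umu} \to \Spec(A)$ be the typical morphism, and put $\delta=\max \vert \mu_i \vert - \min \vert \mu_i \vert$. Let $\Gamma$ be the linear algebraic group of automorphisms of the $\GL$-variety $Y=\bA^{\umu} \times (\bA^{(1)})^{\delta}$ over $\Spec(A)$. Then $\cP(V^{\infty})^G \cong k[Y]^{\Gamma}$.
\item If $V$ is homogeneous, but not necessarily universal, then $\cP(V^{\infty})^G$ is the normalization of $A$, and is the invariant ring of a finite group acting on $\bA^{\umu}$.
\end{enumerate}
\end{theorem}

The terms used here are recalled in \S \ref{s:calc}, where we also treat the biquadratic spaces.

Finally, we extend the theorem of \cite{DS} itself to all infinite perfect fields, in the spirit of the work of De Concini and Procesi \cite{DP} on classical groups. The invariant ring is always a polynomial ring, but its generators can change. Here is the simplest case; see Theorem~\ref{thm:uh} for arbitrary signatures.

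\begin{theorem} \label{thm:C}
Let $k$ be an infinite perfect field of characteristic $p>0$, and let $n \ge 1$. There is a universal homogeneous symmetric $n$-linear form $\omega$ on $V$, unique up to isomorphism. Let $G$ be its automorphism group. For $\alpha \in \bN^m$ with $\vert \alpha \vert=n$, put $q_{\alpha}(v)=\omega(v_1^{\alpha_1} \cdots v_m^{\alpha_m})$, and let $r(\alpha)$ be the largest power of $p$ dividing every $\alpha_i$. Then the functions $q_{\alpha}^{1/r(\alpha)}$ are polynomial, and freely generate $\cP(V^m)^G$.
\end{theorem}

Thus \cite[Theorem~1.1]{DS} holds unchanged in characteristic $p$ exactly when $p \nmid n$.

Our starting point is the theorem of Erman, Sam and Snowden \cite{ESS} that $\cP(V)$ is a polynomial ring. We study minimal sets of variables needed to express a given subring. This idea comes from the typical morphisms of Bik, Draisma, Eggermont and Snowden \cite{BDES}, though we need it for subrings that are not finitely generated. The variables are not unique, and $G$ need not preserve the ring they generate. The key point is that the \emph{ideal} they generate is canonical (Corollary~\ref{cor:ideal}).

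\subsection{Notation}

The following symbols are used throughout.
\begin{description}[align=right,labelwidth=2.25cm,leftmargin=!]
\item[ $k$ ] the coefficient field (always infinite and perfect)
\item[ $p$ ] the characteristic of $k$ if this is positive, and~1 otherwise
\item[ $\bS_{\lambda}$ ] the Schur functor of a partition $\lambda$
\item[ $Q(R)$ ] the space $R_+/R_+^2$ of indecomposables of a graded algebra
\item[ $R_F$ ] the functor $U \mapsto \Sym(F(U))$
\item[ $P_V$ ] the functor $U \mapsto \cP(\Hom(U,V))$
\end{description}

\section{Background}

\subsection{Forms and strength}

A vector space is \defn{finite} or \defn{countable} if its dimension is finite or $\aleph_0$. A \defn{form of degree $d$} on $V$ is a function $V \to k$ that is a homogeneous polynomial of degree $d$ on each finite subspace. The forms span a graded domain $\cP(V)$. A collection of forms of positive degree has \defn{infinite strength} if it is linearly independent in $Q(\cP(V))$. We use two theorems about this notion.

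\begin{theorem}[{\cite[Theorems~1.1 and~1.2]{ESS}}] \label{thm:ess}
If $V$ is countable then $\cP(V)$ is freely generated by any set of forms that lifts a basis of $Q(\cP(V))$.
\end{theorem}

\begin{theorem}[{\cite{KaZ}, see \cite[Theorem~4.2]{DS}}] \label{thm:kaz}
Let $k$ be algebraically closed of characteristic~$0$, and let $V$ be countable. If $f_1, \ldots, f_n \in \cP(V)$ have infinite strength then $(f_1, \ldots, f_n) \colon V \to k^n$ is surjective.
\end{theorem}

\subsection{Tensor spaces}

A \defn{signature} is a functor $F$ from finite vector spaces to finite vector spaces that is polynomial on Hom spaces and satisfies $F(0)=0$. In characteristic~0 this agrees with the definition in the introduction. The action of scalars grades $F(U)$ in positive degrees. We extend $F$ to all vector spaces by direct limits.

An \defn{$F$-space} is a vector space $V$ with an \defn{$F$-structure}, that is, a linear map $\omega \colon F(V) \to k$. For instance, the signatures $\Sym^n$, $\lw^n$ and $\Div^n$ (symmetric tensors) give symmetric $n$-linear forms, alternating $n$-linear forms, and forms of degree $n$. An \defn{embedding} is an injective linear map that respects the structures. An $F$-space $V$ is \defn{universal} if all finite $F$-spaces embed in it, and \defn{homogeneous} if $\Aut(V)$ is transitive on the embeddings of any given finite $F$-space.

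For $U$ finite and $x \in F(U)$, the \defn{contraction} $[x] \in \cP(\Hom(U,V))$ is the function
\begin{displaymath}
[x](v)=(v^*\omega)(x)=\omega(F(v)x).
\end{displaymath}
Write $R_F\{U\}=\Sym(F(U))$ and $P_V\{U\}=\cP(\Hom(U,V))$, so that $P_V\{k^m\}=\cP(V^m)$. Contraction is a natural algebra homomorphism $R_F \to P_V$. Every such homomorphism comes from a unique $F$-structure, which one recovers by evaluating at the inclusions of finite subspaces.

\subsection{Free algebras}

We use the word \defn{algebra} in two settings. In the \defn{graded setting} it means a commutative $\bN$-graded $k$-algebra $R$ with $R_0=k$. In the \defn{equivariant setting}, $k$ is algebraically closed of characteristic~0, and it means a $\GL$-algebra with $R_0=k$, that is, a commutative algebra in the semisimple category of direct sums of Schur functors \cite{BDES}. The elements of such an algebra are those of the ring $\bigcup_m R\{k^m\}$. In both settings, maps, subobjects and derivations are taken in the ambient category, so maps and derivations preserve degree. An algebra is \defn{finitely generated} if it is generated by a subobject of finite length.

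An algebra is \defn{free} if it is the symmetric algebra on an object concentrated in positive degrees. A map of free algebras that is bijective on $Q$ is an isomorphism, as one sees from the $R_+$-adic filtration. Thus if $R$ is free and $F \subset R_+$ injects into $Q(R)$, then $F$ generates a free subalgebra $S$, and $R=S \otimes B$ with $B$ free. We call such an $S$ a \defn{free factor} of $R$. Killing $B_+$ gives a retraction $R \to S$, and the image of the ideal $S_+R$ in $Q(R)$ is $Q(S)$.

In the equivariant setting, $P_V$ is an algebra with degree $d$ piece $\bigoplus_{\vert \lambda \vert=d} \bS_{\lambda} \otimes \bS_{\lambda}(V)^*$. For countable $V$ it is free: choose a complement to $(P_V)_+^2$ in $(P_V)_+$, and apply Theorem~\ref{thm:ess} to each $V^m$.

\begin{proposition}[{\cite[Proposition~4.3]{DS}}] \label{prop:univ}
In the equivariant setting, an $F$-structure on a countable space $V$ is universal if and only if $R_F \to P_V$ is an isomorphism onto a free factor.
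\end{proposition}

The second condition says that the contractions have infinite strength. The proposition is stated in \cite{DS} for $F$ of finite length. The general case follows, since only finitely many summands of $F$ are non-zero on a given finite space.

\section{Universal homogeneous spaces} \label{s:uh}

In this section $k$ is any infinite perfect field and $F$ is any signature. We construct the universal homogeneous $F$-space and compute its invariants. Both steps use one explicit family of embeddings, and no representation theory of the automorphism group is needed.

\subsection{A family of embeddings}

Let $(W, \eta)$ be a finite $F$-space, let $U=k^m$, and let $\eta_0$ be the pull-back of $\eta$ to $W \oplus U$. The monoid of diagonal matrices acting on $U$ decomposes $F(W \oplus U)$ into weight spaces indexed by $\bN^m$, and the zero weight space is $F(W)$. The functionals that vanish on $F(W)$ therefore have a basis $\epsilon_1, \ldots, \epsilon_N$ of weight vectors with non-zero weights.

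\begin{lemma} \label{lem:family}
There are a finite $F$-space $(E, \omega)$ containing $W$, powers $r_1, \ldots, r_N$ of $p$, and a polynomial map $s \colon k^N \to \Hom(W \oplus U, E)$ such that each $s(t)$ is injective, is the identity on $W$, and satisfies
\begin{displaymath}
s(t)^*\omega=\eta_0+\sum_{a=1}^N t_a^{r_a} \epsilon_a.
\end{displaymath}
In particular, every $F$-structure on $W \oplus U$ that extends $\eta$ is of the form $s(t)^*\omega$.
\end{lemma}

\begin{proof}
For each $a$, choose a position where the weight of $\epsilon_a$ has a positive entry $j_a$. Let $z_a(x)$ be the diagonal matrix with $x$ in that position and~1 in the others, so that $z_a(x)^*\epsilon_a=x^{j_a}\epsilon_a$. Let $r_a$ be the largest power of $p$ dividing $j_a$. As $k$ is infinite, the span of the polynomials $(t+c)^{j_a}$, for $c \in k$, contains $\binom{j_a}{r_a} t^{r_a}$. This binomial coefficient is non-zero in $k$, so there is a finite expression
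\begin{displaymath}
t^{r_a}=\sum_l b_{a,l}(t+c_{a,l})^{j_a}.
\end{displaymath}
Let $E=W \oplus U \oplus \bigoplus_{a,l} U_{a,l}$, where each $U_{a,l}$ is a copy of $U$. Let $\pi \colon E \to W$ and $\pi_{a,l} \colon E \to W \oplus U_{a,l}$ be the projections. Then
\begin{displaymath}
\omega=\pi^*\eta+\sum_{a,l} b_{a,l} \, \pi_{a,l}^*\epsilon_a, \qquad
s(t)(w,u)=\big( w, u, (z_a(t_a+c_{a,l})u)_{a,l} \big)
\end{displaymath}
have the stated properties. The final assertion holds because $k$ is perfect.
\end{proof}

The next proposition is due to Harman and Snowden \cite[Theorems~A and~B]{HS1} when $F$ has finite length and the characteristic is zero or exceeds the degree of $F$.

\begin{proposition} \label{prop:exist}
There is a countable universal homogeneous $F$-space $V$, unique up to isomorphism. It is characterized by the following extension property: if $W \subset W'$ are finite $F$-spaces then every embedding $W \to V$ extends to $W'$. Its automorphism group is linearly oligomorphic.
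\end{proposition}

\begin{proof}
Let $V_0=0$, let $V_{n+1}$ be the space $E$ of Lemma~\ref{lem:family} for $W=V_n$ and $m=1$, and put $V=\bigcup V_n$. To check the extension property, we may assume that $W \subset V_n$ and $W'=W \oplus k$. Write the structure on $W'$ as $\eta_0+\epsilon$. Choose a projection $V_n \to W$, use it to pull $\epsilon$ back to $V_n \oplus k$, and add the pull-back of the structure of $V_n$. The resulting structure on $V_n \oplus k$ extends those of $V_n$ and $W'$. By the lemma, it embeds into $V_{n+1}$ over $V_n$, as required.

The extension property gives universality on taking $W=0$. It gives homogeneity and uniqueness by the usual back-and-forth argument. Conversely, it clearly holds in any universal homogeneous space. Finally, embed into $V$ the space $E$ of the lemma for $W=0$. It contains a copy of every $m$-dimensional $F$-space, so by homogeneity every $m$-dimensional subspace of $V$ can be moved into $E$.
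\end{proof}

\subsection{The invariants}

Let $(V, \omega)$ be the space just constructed, let $G$ be its automorphism group, and let $U=k^m$. If $p>1$, let $F^{[e]}(U)$ be the set of $x \in F(U)$ such that $F(\phi)x$ is a polynomial in the $p^e$th powers of the matrix entries of $\phi \in \Hom(U,U')$, for every finite $U'$. These are graded subspaces that decrease from $F^{[0]}(U)=F(U)$ to zero. Since $k$ is perfect and $V$ is universal,
\begin{equation} \label{eq:root}
x \in F^{[e]}(U) \iff \text{$[x]$ is a $p^e$th power in $\cP(V^m)$.}
\end{equation}
In characteristic~0, put $F^{[0]}=F$ and $F^{[e]}=0$ for $e \ge 1$. Choose a homogeneous basis $x_1, \ldots, x_N$ of $F(U)$ and integers $e_i \ge 0$ such that the $x_i$ with $e_i \ge e$ span $F^{[e]}(U)$. Let $y_i$ be the $p^{e_i}$th root of $[x_i]$.

\begin{theorem} \label{thm:uh}
The forms $y_1, \ldots, y_N$ freely generate $\cP(V^m)^G$. In particular, if $F^{[1]}=0$ then contraction gives an isomorphism $R_F \cong P_V^G$.
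\end{theorem}

For $F=\Sym^n$, the space $F^{[e]}(U)$ is spanned by the monomials whose exponents are all divisible by $p^e$. Indeed, these monomials lie in it, and diagonal matrices $\phi$ show that no others can appear. This gives Theorem~\ref{thm:C}.

Define $\Delta_t \colon U \to U \oplus U$ by $u \mapsto (u,tu)$. If $x \in U^{\otimes n}$ is non-zero then so is the coefficient of $t$ in $\Delta_t^{\otimes n}x$. Hence $F^{[1]}=0$ whenever $F$ embeds into a sum of tensor powers. This applies to sums of the functors $\Div^n$ and $\lw^n$.

By universality, $y=(y_1, \ldots, y_N)$ maps the set of injective $v \in \Hom(U,V)$ onto $k^N$. We use this in both of the following proofs.

\begin{lemma} \label{lem:roots}
If $f \in \cP(V^m)$ and $f^p \in k[y]$ then $f \in k[y]$.
\end{lemma}

\begin{proof}
We may assume $p>1$. For $x \in F^{[e]}(U)$, let $\partial_e x \in F(U \oplus U)$ be the coefficient of $t^{p^e}$ in $F(\Delta_t)x$. It has degree $p^e$ in the second copy of $U$. Let $z$ be the $p^e$th root of $[x]$. Expanding $z(v+tw)^{p^e}$ in powers of $t$ gives
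\begin{equation} \label{eq:diff}
dz_v(w)^{p^e}=\omega(F(v,w) \, \partial_e x),
\end{equation}
where $(v,w)$ is regarded as a map $U \oplus U \to V$. If $\partial_e x=0$ then $dz=0$, so $z$ is a $p$th power, and $x \in F^{[e+1]}(U)$ by \eqref{eq:root}. It follows that the elements $\partial_{e_i}x_i$ are linearly independent.

Fix an injective $v$. The $\partial_{e_i}x_i$ have positive degree in the second copy of $U$, so $v^*\omega$ extends to a structure on $U \oplus U$ with arbitrary values on them. By the extension property, this structure is $(v,w)^*\omega$ for some $w$. Hence the differentials $(dy_i)_v$ are linearly independent, by \eqref{eq:diff}.

Now write $f^p=h(y)$. Differentiating, we find that all partial derivatives of $h$ vanish at $y(v)$, which is an arbitrary point of $k^N$. Thus $h=h_1^p$ for a polynomial $h_1$, and $f=h_1(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uh}]
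The $y_i$ are invariant, and they are algebraically independent since $y$ is surjective. Let $f \in \cP(V^m)^G$. Apply Lemma~\ref{lem:family} with $W=0$, and embed $E$ into $V$. Let $x'_1, \ldots, x'_N$ be the basis of $F(U)$ dual to $\epsilon_1, \ldots, \epsilon_N$. Given an injective $v$, put $t_a=[x'_a](v)^{1/r_a}$. Then $s(t)^*\omega=v^*\omega$, so $f(v)=f(s(t))$ by homogeneity.

Let $r$ be a power of $p$ divisible by every $r_a$. Then $f(s(t))^r$ is a polynomial in the $t_a^{r_a}$. Thus $f^r$ agrees with a polynomial in the $[x'_a]$ at all injective $v$, and hence everywhere by density. So $f^r \in k[y]$, and Lemma~\ref{lem:roots} gives $f \in k[y]$.
\end{proof}

\section{Hulls} \label{s:hull}

\subsection{Definition}

Let $S$ be a free algebra whose graded pieces have finite length, and let $A \subset S$ be a subalgebra. We say that $S$ is a \defn{hull} of $A$ if $A$ lies in no proper free factor of $S$. If a subalgebra $A$ of a free algebra lies in some finitely generated free factor, then such a factor $S$ with $Q(S)$ of least length is a hull. An \defn{$A$-map} is a map of algebras that is the identity on $A$. The following lemma holds in both the graded and equivariant settings.

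\begin{lemma} \label{lem:fitting}
$S$ is a hull of $A$ if and only if every $A$-map $\theta \colon S \to S$ is an automorphism.
\end{lemma}

\begin{proof}
A retraction onto a proper free factor is not an automorphism, which gives one direction. Suppose that $S$ is a hull. Fitting's lemma in each degree gives $S=S' \oplus I$, where $\theta$ is bijective on $S'=\bigcap_n \theta^n(S)$ and locally nilpotent on $I$. Here $S'$ is a subalgebra containing $A$, and $I$ is an ideal. Since $S_+^2$ is $\theta$-stable, it has a complement $F' \oplus F''$ in $S_+$ with $F' \subset S'$ and $F'' \subset I$. Then $S=\Sym(F') \oplus F''S$, and the two summands lie in $S'$ and $I$. Hence $S'=\Sym(F')$ is a free factor, and so $S'=S$.
\end{proof}

\subsection{Maps out of a hull}

For the rest of \S \ref{s:hull} we work in the equivariant setting, and $S$ is a hull of $A$. For a non-empty partition $\nu$, let $\fD_{\nu}$ be the space of derivations $S \to S \otimes \bS_{\nu}$ that kill $A$.

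Let $B$ be any algebra. A derivation $D \colon S \to S \otimes B_+$ extends $B$-linearly to $S \otimes B$. The extension raises the degree in $B$, so it is nilpotent in each total degree. Therefore $\exp$ and $\log$ are inverse bijections between such derivations and the $B$-linear endomorphisms of the algebra $S \otimes B$ that are the identity modulo $B_+$. All such endomorphisms are invertible, and $D$ kills an element if and only if $\exp(D)$ fixes it. These remarks apply to any algebra $S$.

\begin{lemma} \label{lem:const}
Every $D \in \fD_{\nu}$ has image in $S_+ \otimes \bS_{\nu}$.
\end{lemma}

\begin{proof}
Write $S=\Sym(F)$, and let $c \colon F \to \bS_{\nu}$ be the reduction of $D \vert_F$ modulo $S_+$. It suffices to show $c=0$. If not, then $c$ has a section $s \colon \bS_{\nu} \to F$. Compose
\begin{displaymath}
\exp(D) \colon S \to S \otimes \Sym(\bS_{\nu})
\end{displaymath}
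with the map to $S$ that is the identity on $S$ and $-s$ on $\bS_{\nu}$. The result is an $A$-map $S \to S$ that induces $1-sc$ on $Q(S)=F$. Since $1-sc$ kills the image of $s$, this contradicts Lemma~\ref{lem:fitting}.
\end{proof}

\begin{proposition} \label{prop:maps}
Let $B$ be an algebra and let $\theta \colon S \to S \otimes B$ be an $A$-map. Then $\theta=\exp(D) \circ \gamma$, where $\gamma \in \Aut_A(S)$ and $D \colon S \to S_+ \otimes B_+$ is a derivation that kills $A$.
\end{proposition}

\begin{proof}
Let $\gamma$ be the reduction of $\theta$ modulo $B_+$. It is an automorphism by Lemma~\ref{lem:fitting}. The $B$-linear extension of $\theta\gamma^{-1}$ fixes $A$ and is the identity modulo $B_+$. It is thus $\exp(D)$ for a derivation $D \colon S \to S \otimes B_+$ that kills $A$. Decompose $B_+$ into Schur functors. Each component of $D$ belongs to some $\fD_{\nu}$, so Lemma~\ref{lem:const} applies.
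\end{proof}

\begin{corollary} \label{cor:ideal}
Suppose that $S$ is a free factor of a free algebra $P$. Then the ideal $S_+P$ is stable under $\Aut_A(P)$. Moreover, $S_+P \subset T_+P$ for every free factor $T$ of $P$ that contains $A$.
\end{corollary}

\begin{proof}
Write $P=S \otimes B$, and let $\theta=\exp(D) \circ \gamma$ be an $A$-map $S \to P$. As $D$ preserves $S_+P$, so do $\exp(D)$ and its inverse. Hence $\theta(S_+)P=S_+P$. Now take $\theta$ to be the restriction to $S$ of an element of $\Aut_A(P)$, or of a retraction onto $T$.
\end{proof}

The next result says that a single automorphism group detects all maps out of $S$, provided we first add some variables.

\begin{proposition} \label{prop:descent}
Let $B$ be an algebra that contains $\bS_{\nu}$ whenever $\fD_{\nu} \ne 0$, and put $\Gamma=\Aut_A(S \otimes B)$. Then $(S \otimes B)^{\Gamma} \subset S$. If $S$ is a free factor of a free algebra $P$, then $\Aut_A(P)$ fixes $(S \otimes B)^{\Gamma}$ pointwise.
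\end{proposition}

\begin{proof}
Let $f \in (S \otimes B)^{\Gamma}$. For $t \in k^{\times}$, the automorphism that fixes $S$ and multiplies $B_d$ by $t^d$ lies in $\Gamma$. Hence $f \in S$. Clearly $\Aut_A(S)$ fixes $f$. Given a non-zero $D \in \fD_{\nu}$, an embedding $\bS_{\nu} \subset B$ makes $\exp(D)$ an element of $\Gamma$, and so $Df=0$. By Proposition~\ref{prop:maps}, it follows that every $A$-map $S \to P$ fixes $f$.
\end{proof}

\section{The main theorem} \label{s:main}

\subsection{The hull of the invariant ring}

Let $k$ be algebraically closed of characteristic~0, let $V$ be countable, and let $G \subset \GL(V)$ be linearly oligomorphic. Put $P=P_V$ and $A=P^G$. Since $A$ need not be finitely generated, it is not clear that it has a hull.

\begin{proposition} \label{prop:hull}
Some free factor of $P$ is a hull of $A$ and has the form $R_F$ for a signature $F$.
\end{proposition}

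We prove two lemmas first. If $V^d=G \cdot E^d$ then $A\{k^d\}$ embeds into $\cP(E^d)$, so $A_d$ has finite length. The subalgebra $A^{(n)}$ generated by $A_{\le n}$ is thus finitely generated. Choose a finitely generated free factor $S^{(n)}$ of $P$ that is a hull of $A^{(n)}$, and put $J^{(n)}=S^{(n)}_+P$. The $S^{(n)}$ need not be nested. However, by Corollary~\ref{cor:ideal}, the $J^{(n)}$ form an ascending chain of $G$-stable ideals. Their images $Q(S^{(n)})$ in $Q(P)$ therefore ascend as well. Let $F \subset Q(P)$ be the union of these images.

\begin{lemma} \label{lem:locfin}
$F$ is a signature.
\end{lemma}

\begin{proof}
Fix $m$, and let $Z_n \subset V^m$ be the zero locus of $J^{(n)}\{k^m\}$. Choose a finite $E$ with $V^m=G \cdot E^m$. Then $Z_n=G \cdot (Z_n \cap E^m)$. The closed sets $Z_n \cap E^m$ form a descending chain, so $Z_n=Z_{n+1}$ for large $n$.

Suppose that $Q(S^{(n)})\{k^m\} \ne Q(S^{(n+1)})\{k^m\}$. Let $f_1, \ldots, f_l$ be forms that freely generate $S^{(n)}\{k^m\}$. There is then a form $f \in J^{(n+1)}\{k^m\}$ such that $f_1, \ldots, f_l, f$ have infinite strength. By Theorem~\ref{thm:kaz}, the $f_i$ have a common zero at which $f$ does not vanish, so $Z_n \ne Z_{n+1}$. This happens for only finitely many $n$, and so $F(k^m)$ is finite dimensional.
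\end{proof}

Lift $F$ to $P_+$, and let $S \cong R_F$ be the free factor it generates. Write $P=S \otimes B$, and let $\rho \colon P \to S$ be the retraction. Let $\cU$ be the group of $B$-linear automorphisms $u$ of $P$ with $\rho u=\rho$. There is no reason for $S$ to contain $A$, but we can correct this.

\begin{lemma} \label{lem:ML}
There is $u \in \cU$ with $u(\rho(a))=a$ for all $a \in A$.
\end{lemma}

\begin{proof}
Let $\cX_n$ be the set of $u \in \cU$ that satisfy this condition for all $a \in A^{(n)}$. We first show that $\cX_n$ is non-empty. On indecomposables, $\rho$ is the identity on $F \supset Q(S^{(n)})$. It therefore maps $S^{(n)}$ isomorphically onto a free factor of $S$, say $S=\rho(S^{(n)}) \otimes S'$. Define $u$ to be the inverse of this isomorphism on $\rho(S^{(n)})$, and the identity on $S'$ and $B$. Then $\rho u=\rho$, so $u$ is invertible and belongs to $\cX_n$.

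Thus $\cX_n$ is a left coset of the subgroup $\cU_n \subset \cU$ that fixes $\rho(A^{(n)})$ pointwise. Let $\cX_{n,d}$ and $\cU_{n,d}$ be the images of $\cX_n$ and $\cU_n$ under restriction to $P_{\le d}$. We claim that, for fixed $d$, the descending chain $\cU_{n,d}$ stabilizes.

The group $\cU_n$ consists of the elements $\exp(D)$, where $D \colon S \to S \otimes B_+$ is a derivation that kills $\rho(A^{(n)})$. The restriction of $\exp(D)$ to $P_{\le d}$ depends only on that of $D$ to $S_{\le d}$. Write $B_+=\bigoplus_{\nu} M_{\nu} \otimes \bS_{\nu}$, with multiplicity spaces $M_{\nu}$. Since $S_{\le d}$ has finite length, the restrictions $D \vert_{S_{\le d}}$ form the space
\begin{displaymath}
\bigoplus_{0<\vert \nu \vert \le d} M_{\nu} \otimes L_{n,\nu},
\end{displaymath}
where $L_{n,\nu} \subset \Hom(S_{\le d}, S \otimes \bS_{\nu})$ consists of the restrictions of derivations $S \to S \otimes \bS_{\nu}$ that kill $\rho(A^{(n)})$. The spaces $L_{n,\nu}$ are finite dimensional and descend with $n$, and only finitely many $\nu$ occur. This proves the claim.

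Nested cosets of one group are equal. Hence $\cX_{n,d}$ is a fixed non-empty set $\cX_{\infty,d}$ for all large $n$, and the restriction maps $\cX_{\infty,d+1} \to \cX_{\infty,d}$ are surjective. A compatible sequence of elements of these sets defines the required $u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hull}]
Take $u$ as in Lemma~\ref{lem:ML}. Then $u(S) \cong R_F$ is a free factor of $P$ that contains $A$, and its graded pieces have finite length by Lemma~\ref{lem:locfin}. Let $T$ be a free factor of $u(S)$ that contains $A$. Corollary~\ref{cor:ideal} gives $J^{(n)} \subset T_+P$ for all $n$, and so
\begin{displaymath}
F \subset Q(T) \subset Q(u(S)) \cong F.
\end{displaymath}
Comparing lengths in each degree, we find $T=u(S)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

We begin with the converse, which holds over any infinite perfect field.

\begin{proposition} \label{prop:converse}
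Let $F$ be a signature with $F^{[1]}=0$, let $\Gamma \subset \Aut(R_F)$ be a subgroup, and let $(V, \omega)$ be the universal homogeneous $F$-space. There is a linearly oligomorphic group $G \subset \GL(V)$, containing $\Aut(V,\omega)$, such that contraction identifies $R_F^{\Gamma}$ with $P_V^G$.
\end{proposition}

\begin{proof}
Put $G_0=\Aut(V, \omega)$, and identify $R_F$ with $P_V^{G_0}$ by Theorem~\ref{thm:uh}. Let $G$ consist of the elements of $\GL(V)$ that preserve $R_F$ and act on it by an element of $\Gamma$. It contains $G_0$, so it is linearly oligomorphic and $P_V^G \subset R_F$. It remains to show that $G \to \Gamma$ is surjective.

Let $\gamma \in \Gamma$. The composition of $\gamma$ with $R_F \to P_V$ defines a $G_0$-invariant $F$-structure $\omega'$. For $v \colon U \to V$ we have $v^*\omega'=\gamma^*(v^*\omega)$, where $\gamma^*$ is the bijection of $F(U)^*$ induced by $\gamma$. Hence $\omega'$ is universal and homogeneous. By Proposition~\ref{prop:exist}, $\omega'=g^*\omega$ for some $g \in \GL(V)$. Pull-back by $g$ then acts on $R_F$ as $\gamma$.
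\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $P=P_V$ and $A=P^G$, and let $S \subset P$ be the hull from Proposition~\ref{prop:hull}. The functor $\bigoplus_{j \ge 1} \lw^j$ is a signature. Its symmetric algebra $B$ contains every $\bS_{\nu}$: a product of highest weight vectors, one for each column of $\nu$, is a highest weight vector of weight $\nu$.

Each $\lw^j$ has finite multiplicity in $Q(S)$. It has infinite multiplicity in $Q(P)$, by Propositions~\ref{prop:exist} and~\ref{prop:univ} applied to sums of copies of $\lw^j$. We can therefore enlarge $S$ to a free factor $S \otimes B$ of $P$. This factor is $R_F$ for a signature $F$, and the corresponding $F$-structure is universal by Proposition~\ref{prop:univ}. Put $\Gamma=\Aut_A(S \otimes B)$. Since $G$ acts on $P$ by $A$-maps, Proposition~\ref{prop:descent} gives
\begin{displaymath}
A \subset (S \otimes B)^{\Gamma} \subset P^G=A.
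\end{displaymath}
Evaluating on $k^m$ proves the first statement. The second is Proposition~\ref{prop:converse}.
\end{proof}

\begin{remark} \label{rmk:nagata}
There is a group $\Gamma \subset \GL_n$ for which $k[t_1, \ldots, t_n]^{\Gamma}$ is not finitely generated; see \cite{Nagata}, and \cite{Totaro} for arbitrary fields. Apply Proposition~\ref{prop:converse} with $F=k^n \otimes \Sym^2$. Then $\cP(V)^G$ is not finitely generated, although $V$ is already irreducible under $G_0$ \cite[Proposition~2.11]{biquad}. This cannot happen in finite dimensions, where an irreducible group has reductive closure.
\end{remark}

\subsection{Arbitrary characteristic}

For a fixed $m$, we can replace derivations with a connectedness argument.

\begin{theorem} \label{thm:anychar}
Let $k$ be algebraically closed of any characteristic, let $V$ be countable, and let $G \subset \GL(V)$ be linearly oligomorphic. For each $m \ge 1$ there are forms $f_1, \ldots, f_N$ of infinite strength on $V^m$, and a linear algebraic group $\Gamma$ of graded automorphisms of $k[f_1, \ldots, f_N]$, such that
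\begin{displaymath}
\cP(V^m)^G=k[f_1, \ldots, f_N]^{\Gamma}.
\end{displaymath}
Conversely, if $\Gamma$ is a group of graded automorphisms of a polynomial ring $T$ in finitely many variables of positive degree, then $T^{\Gamma} \cong \cP(V)^G$ for some linearly oligomorphic group $G$.
\end{theorem}

\begin{proof}
We work in the graded setting. Put $P=\cP(V^m)$ and $A=P^G$. As $A$ embeds into $\cP(E^m)$ for a finite $E$, it has finite transcendence degree. A free factor is algebraically closed in $P$, so any free factor that contains a transcendence basis of $A$ contains $A$. Hence some finitely generated free factor $S$ is a hull of $A$. Write $P=S[\xi_i]_{i \in I}$ with homogeneous variables $\xi_i$.

For finite $J \subset I$, put $T_J=S[\xi_i]_{i \in J}$ and $\Gamma_J=\Aut_A(T_J)$. This is a linear algebraic group. Let $C_J \subset T_J$ be the invariant ring of its identity component $\Gamma_J^{\circ}$. Scaling the $\xi_i$ shows that $C_J \subset S$. Thus $C_{J'} \subset C_J$ for $J \subset J'$. Also, $C_J$ is algebraically closed in $S$, because a finite orbit of a connected group is a point. Choose $J$ so that $C_J$ has least transcendence degree. Then $C_{J'}=C_J$ for all finite $J' \supset J$.

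We claim that $T_J^{\Gamma_J}=A$. Let $f \in T_J^{\Gamma_J} \subset S$ and $g \in G$. Choose $J' \supset J$ with $g(S) \subset T_{J'}$. For $t \in k$, let $\sigma_t$ be the endomorphism of $T_{J'}$ that fixes $S$ and sends $\xi_i$ to $t\xi_i$. Let $u_t$ be the endomorphism that equals $\sigma_t g$ on $S$ and fixes the $\xi_i$. By Lemma~\ref{lem:fitting}, $u_0$ restricts to an automorphism of $S$. On $Q(T_{J'})$ the map $u_t$ is block triangular, with the same diagonal blocks as $u_0$. Hence $u_t \in \Gamma_{J'}$ for all $t$, and so $u_1u_0^{-1} \in \Gamma_{J'}^{\circ}$. This element fixes $f$, as $f \in C_J=C_{J'}$. So does $u_0$, as it restricts to an element of $\Gamma_J$. Therefore $gf=u_1f=f$, which proves the claim.

For the converse, let $d_1, \ldots, d_N$ be the degrees of the variables of $T$, and put $F=\bigoplus_i \Div^{d_i}$. Then $F(U)^*$ is the space of graded homomorphisms $T \to \cP(U)$. Hence $\Gamma$ acts on $R_F$, and this action extends the given one on $R_F\{k\}=T$. Now apply Proposition~\ref{prop:converse}.
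\end{proof}

\section{Calculation of invariants} \label{s:calc}

In this section $k$ is algebraically closed of characteristic~0. Let $(V, \omega)$ be a countable $F$-space, with $F$ of finite length, and let $G$ be its automorphism group. Put $P=P_V$. We now write $A$ for the image of $R_F \to P$. The $\GL$-variety $X=\Spec(A)$ is the orbit closure of $\omega$.

\subsection{Weakly homogeneous spaces}

The space $V$ is \defn{weakly homogeneous} if there is a non-empty $\GL$-stable open subset of $X$ such that $G$ is transitive on the embeddings of any finite $F$-space in this subset. Every orbit closure comes from a weakly homogeneous space, which is unique up to isomorphism \cite[Theorem~1.1]{HS2}.

A weaker condition is enough for us. Call $V$ \defn{generically homogeneous} if for all large $m$ there is a non-zero $h \in \cP(V^m)$ such that any $v,w \in V^m$ with $h(v)h(w) \ne 0$ and $v^*\omega=w^*\omega$ lie in one $G$-orbit. A weakly homogeneous space has this property. Indeed, take a non-zero element of $A\{k^m\}$ that vanishes off the given open subset, and multiply it by an $m \times m$ minor to force linear independence.

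For a finite tuple $\umu$ of non-empty partitions, let $\bA^{\umu}$ be the spectrum of $\Sym(\bigoplus_i \bS_{\mu_i})$. A dominant map $\bA^{\umu} \to X$ is \defn{typical} if no proper closed $\GL$-subvariety of $\bA^{\umu}$ dominates $X$. Such a map exists, and is unique up to isomorphism; see \cite[\S 8]{BDES} and \cite[Proposition~2.3]{HS2}. It makes $k[\bA^{\umu}]$ a hull of $A$, since a retraction onto a proper free factor containing $A$ would define a proper subvariety that dominates $X$.

\begin{theorem} \label{thm:wh}
Suppose that $V$ is generically homogeneous. Let $S$ be any finitely generated hull of $A$, and let $\delta$ be the difference between the largest and smallest degrees in $Q(S)$, with $\delta=0$ if $S=k$. Put $B=\Sym(\bS_{(1)}^{\oplus \delta})$ and $\Gamma=\Aut_A(S \otimes B)$. Then
\begin{displaymath}
P^G=P \cap \Frac(A) \cong S \cap \Frac(A)=(S \otimes B)^{\Gamma}.
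\end{displaymath}
\end{theorem}

This contains parts (a) and (b) of Theorem~\ref{thm:B}. The proof uses two lemmas.

\begin{lemma} \label{lem:unique}
Any finitely generated hull $S$ of $A$ is isomorphic over $A$ to a free factor of $P$.
\end{lemma}

\begin{proof}
Under a dominant map of $\GL$-varieties, every $k$-point with dense orbit is the image of a $k$-point \cite[Proposition~3.4, Theorem~7.13, Proposition~7.15]{BDES}. In algebraic terms, if $V'$ is countable then any injective map $A \to P_{V'}$ extends to any finitely generated free algebra containing $A$.

Let $T \subset P$ be a finitely generated free factor that is a hull of $A$. Extend $A \to P$ to $S$ and retract onto $T$. This gives an $A$-map $S \to T$. By Propositions~\ref{prop:exist} and~\ref{prop:univ}, $S$ is a free factor of some $P_{V'}$, so the same argument gives an $A$-map $T \to S$. Both compositions are automorphisms by Lemma~\ref{lem:fitting}.
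\end{proof}

\begin{lemma} \label{lem:rational}
If $V$ is generically homogeneous then $P^G \subset \Frac(A)$.
\end{lemma}

\begin{proof}
Let $f \in \cP(V^m)^G$. After increasing $m$, choose $h$ as in the definition. The ring $C=A\{k^m\}[f,h]$ is a finitely generated domain. As $E$ runs through an exhaustive chain of finite subspaces, the kernels of $C \to \cP(E^m)$ form a descending chain of primes with zero intersection. Since $C$ has finite Krull dimension, one of them is zero. Fix such an $E$. On the non-empty open subset $h \ne 0$ of $E^m$, the function $f$ is constant on the fibers of the dominant map to $\Spec(A\{k^m\})$. In characteristic~0, such a function is the pull-back of a rational function. Thus $bf=a$ on $E^m$ for some $a,b \in A\{k^m\}$ with $b \ne 0$, and the same equation holds in $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wh}]
By Lemma~\ref{lem:unique}, we may assume that $S$ is a free factor of $P$. Then $P \cap \Frac(S)=S$. If $\fD_{\nu} \ne 0$ then Lemma~\ref{lem:const} gives a non-zero map from the generators of $S$ to $S_+ \otimes \bS_{\nu}$, so $\vert \nu \vert \le \delta$. By the Cauchy formula, $B$ then contains $\bS_{\nu}$. Proposition~\ref{prop:descent} and Lemma~\ref{lem:rational} now give
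\begin{displaymath}
(S \otimes B)^{\Gamma} \subset P^G \subset P \cap \Frac(A) = S \cap \Frac(A) \subset (S \otimes B)^{\Gamma}. \qedhere
\end{displaymath}
\end{proof}

\begin{corollary} \label{cor:free}
If $V$ is universal and generically homogeneous then $R_F \cong P^G$.
\end{corollary}

\begin{proof}
Here $A=R_F$ is free, so it is its own hull.
\end{proof}

\subsection{Homogeneous spaces}

We next prove Theorem~\ref{thm:B}(c).

\begin{theorem}
Suppose that $V$ is homogeneous, and let $S$ be a finitely generated hull of $A$. Then $\Gamma_0=\Aut_A(S)$ is finite, and $P^G \cong S^{\Gamma_0}$ is the normalization of $A$. In particular, each ring $\cP(V^m)^G$ is finitely generated.
\end{theorem}

\begin{proof}
Realize $S=R_{F'}$ as a free factor of $P$, and let $\eta$ be the corresponding universal $F'$-structure. Let $a \in F'(U)^*$ be a common zero of $A_+\{U\}$. Choose injections $v,w \colon U \to V$ with $v^*\eta=a$ and $w^*\eta=0$. Then $v^*\omega=w^*\omega=0$, so $v \in Gw$. The ideal $S_+P$ vanishes at $w$, and is $G$-stable by Corollary~\ref{cor:ideal}. It therefore vanishes at $v$, which means that $a=0$.

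By the Nullstellensatz and the graded Nakayama lemma, $S\{U\}$ is a finite $A\{U\}$-module for every finite $U$. Hence $\Gamma_0$, which acts faithfully on $S\{U\}$ for large $U$, is finite. Since the characteristic is~0, it also follows that every $\fD_{\nu}$ vanishes. The proof of Theorem~\ref{thm:wh} thus works with $B=k$, and gives $P^G=S^{\Gamma_0}=S \cap \Frac(A)$. This is the normalization of $A$, because $S$ is normal and integral over $A$.
\end{proof}

\subsection{Examples}

In each example, $X$ is the closure of the image of a map out of some $\bA^{\umu}$, and $V$ is its weakly homogeneous space. Such an $X$ is an orbit closure by \cite[Proposition~2.3]{HS2}.

\begin{example}
Let $h \in k[t_1, \ldots, t_n]$ be a form that cannot be written using fewer than $n$ linear forms. Let $X$ be the closure of the set of forms $h(f_1, \ldots, f_n)$, where the $f_i$ have degree $d$. The free factors of $S=\Sym(k^n \otimes \Sym^d)$ correspond to subspaces of $k^n$, so $S$ is a hull. We have $\delta=0$, and $\Gamma$ is the stabilizer of $h$ in $\GL_n$. Thus
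\begin{displaymath}
\cP(V^m)^G \cong \Sym(k^n \otimes \Sym^d(k^m))^{\Gamma}.
\end{displaymath}
For $h=t^2$ and $d=2$, we get the homogeneous quartic space $(V,q^2)$, where $q$ is a non-degenerate quadratic form. The invariant $q(v,v)q(w,w)-q(v,w)^2$ lies in a copy of $\bS_{(2,2)}$, while $A_4=\Sym^4$. So the contractions need not generate, even for homogeneous spaces.
\end{example}

\begin{example}
The algebra $B$ cannot be omitted. Let $X$ be the closure of the set of triples $(\ell_1, \ell_2, \ell_1q_1+\ell_2q_2)$, with $\ell_i$ linear and $q_i$ quadratic. Let $S$ be the free algebra on $\ell_1, \ell_2, q_1, q_2$. The $A$-maps $S \to S$ are the substitutions
\begin{displaymath}
(q_1,q_2) \mapsto (q_1+z\ell_2, \; q_2-z\ell_1)
\end{displaymath}
with $z$ in the span of $\ell_1$ and $\ell_2$. So $S$ is a hull, and $\Aut_A(S)$ is unipotent of dimension~2. Here $\delta=1$, and $\Gamma$ also contains the substitution where $z$ is the new linear form. Thus $\Gamma$-invariants in $S\{k^m\}$ are fixed by this substitution for all $z \in (k^m)^*$. For $m \ge 3$, they have smaller transcendence degree than the invariants of $\Aut_A(S)$.
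\end{example}

\begin{example}
Finite generation fails for weakly homogeneous spaces too. Let $\Gamma \subset \GL_n$ be as in Remark~\ref{rmk:nagata}, and put $T=\Sym(k^n \otimes \Sym^2)$, so that $T\{k\}=k[t]$. Choose finitely many forms in $k[t]^{\Gamma}$ that generate its fraction field, and let $A \subset T^{\Gamma}$ be the $\GL$-algebra they generate. Some free factor $S$ of $T$ is a hull of $A$, and $S \cap \Frac(A)=T \cap \Frac(A)$. Hence $\cP(V)^G \cong k[t] \cap \Frac(A)=k[t]^{\Gamma}$.
\end{example}

\subsection{Biquadratic spaces}

Assume that $k$ is uncountable. The universal biquadratic spaces $(V, \omega, \omega')$ of length two form seven families \cite[Theorem~1.1, Tables~1--3]{biquad}. In Type~III, $V \cong W \oplus W$ as a representation of $G$, with $W$ irreducible and $\End_G(W)=k$. In the other types, after a change of basis in the pencil, $V=V_0 \oplus V_1$, the form $\omega'$ has matrix $\left(\begin{smallmatrix} 0&0\\0&1 \end{smallmatrix}\right)$, and $\omega$ has matrix
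\begin{displaymath}
\underset{\text{Ia}}{\begin{pmatrix} 1&0\\0&0 \end{pmatrix}} \quad
\underset{\text{Ib}}{\begin{pmatrix} 1&0\\0&M \end{pmatrix}} \quad
\underset{\text{Ic}}{\begin{pmatrix} 0&0\\0&M \end{pmatrix}} \quad
\underset{\text{IIa}}{\begin{pmatrix} 0&1\\1&0 \end{pmatrix}} \quad
\underset{\text{IIb}}{\begin{pmatrix} 1&M\\M&0 \end{pmatrix}} \quad
\underset{\text{IIc}}{\begin{pmatrix} 0&M\\M&0 \end{pmatrix}}.
\end{displaymath}
Here $M$ is symmetric, and no non-trivial combination of its columns has finite support. Both summands are countable, except that $V_0$ may be finite in Types Ib and Ic. In these two types, $V_1$ is universal and homogeneous \cite[Theorem~3.1]{biquad}.

\begin{proposition}
The invariant rings of these spaces are as follows.
\begin{enumerate}[(a)]
\item In Types Ia, Ic, IIa, IIb and IIc, the ring $\cP(V^m)^G$ is freely generated by the functions $\omega(v_i,v_j)$ and $\omega'(v_i,v_j)$ with $i \le j$.
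\item In Type Ib, it is a polynomial ring over $\cP(V_0^m)^{\bO(V_0)}$, on the same functions of the components in $V_1$.
\item In Type III, $G$ is the automorphism group of a universal homogeneous $F$-structure on $W$, with $F$ of degree two, and $\cP(V^m)^G \cong \Sym(F(k^{2m}))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Corollary~\ref{cor:free}, it suffices to prove generic homogeneity. Consider two tuples with the same Gram matrices for $\omega$ and $\omega'$, each of which projects to an independent tuple in $V_1$ (and also in $V_0$, for Type Ia). We show that they lie in one orbit.

In Type Ia, apply Witt's theorem to both summands. In Type Ic, use the subgroup $\Hom(V_1,V_0) \rtimes \Aut(V_1)$ of $G$. In Type IIa, identify $V_0$ with $V_1$. By Witt's theorem, we may assume that the tuples are $(x_i,y_i)$ and $(x_i+c_i,y_i)$. The matrix $\langle c_i,y_j \rangle$ is then skew-symmetric, so $c_i=Ny_i$ for a skew-adjoint operator $N$. The map $(x,y) \mapsto (x+Ny,y)$ belongs to $G$ and takes one tuple to the other.

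In Types IIb and IIc we use back-and-forth. Let $\alpha \colon L \to L'$ be an isomorphism of finite biquadratic subspaces with $\alpha(L \cap V_0)=L' \cap V_0$. We must extend $\alpha$ to a given vector $x \notin L$, keeping this property.

Suppose first that $x \notin L+V_0$. The image $x'$ must give prescribed values to the quadratic forms $\omega$ and $\omega'$, which have infinite strength, and to the linear forms $\omega(a,-)+\omega'(b,-)$ with $a,b \in L'$. By the hypothesis on $M$, such a linear form vanishes only if $a=0$ and $b \in V_0$, and its prescribed value is then~0. We also prescribe the value~1 for one further independent linear form that vanishes on $L'+V_0$. Theorem~\ref{thm:kaz} provides $x'$.

Otherwise, we may assume $x \in V_0$, and we argue in the same way inside $V_0$, with an extra linear form vanishing on $L' \cap V_0$. In Type IIb, $\omega \vert_{V_0}$ has infinite rank, and $\omega(a,-)$ vanishes on $V_0$ only for $a=0$. In Type IIc, $\omega \vert_{V_0}=0$, and $\omega(a,-)$ vanishes on $V_0$ only for $a \in V_0$. In both cases the prescribed values are consistent, so $x'$ exists.

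(b) The space $V_0$ is the radical of $\omega'$, and $V_1$ is its orthogonal complement for $\omega$. Hence $G=\bO(V_0) \times \Aut(V_1)$. The invariant rings of the two factors are finite dimensional in each degree, so the invariant ring of $G$ is their tensor product. Apply Theorem~\ref{thm:uh} to $V_1$.

(c) Let $\Omega$ be the space of bilinear forms on $W$ spanned by the blocks of $\omega$ and $\omega'$. Then $G$ is the subgroup of $\GL(W)$ that fixes $\Omega$ pointwise. As $\Omega$ is closed under transposition, it has a basis of symmetric and alternating forms, and we take this basis as the $F$-structure. The kernel of the map $W \otimes \Omega \to W^*$ given by $w \otimes \beta \mapsto \beta(w,-)$ is a subrepresentation. It thus has the form $W \otimes \Omega_0$, which forces it to be zero. In particular, every non-zero form in $\Omega$ has infinite rank. As in (a), Theorem~\ref{thm:kaz} now lets us extend embeddings one vector at a time. So $W$ has the extension property, and Theorem~\ref{thm:uh} applies to $V^m=W^{2m}$.
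\end{proof}

\begin{remark}
In positive characteristic, the forms and the group in Theorem~\ref{thm:anychar} depend on $m$. We do not know if they can be chosen functorially in $m$, as in Theorem~\ref{thm:A}. Our proof of that theorem uses both exponentials and the semisimplicity of polynomial functors.
\end{remark}

\end{document}
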